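\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\ep}{\epsilon}
\newcommand{\cM}{{\cal M}}
\newcommand{\tH}{\widetilde H}

\title{W pair production at three loops in leading-colour QCD:\\
the high energy limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the three-loop virtual QCD corrections to $q\bar q\to W^+W^-$ at
leading colour, for fixed scattering angle and energies far above the W mass.
We show that at every loop order each transverse helicity amplitude is a Cauchy
integral of the corresponding diphoton amplitude. The longitudinal amplitude
follows from the quark form factor, which is a similar integral. We perform the
integration in closed form for harmonic polylogarithms. The three-loop result
is then an explicit linear substitution in the published three-loop diphoton
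amplitude. The derivation rests on two standard power counting results, which we
quote, and on an analyticity property of planar integrals, which we prove.
\end{abstract}

\section{Introduction}

The precision of LHC data calls for QCD predictions at
next-to-next-to-next-to-leading order (N$^3$LO). This accuracy has now been
reached for photon pairs~\cite{n3lo}. For pairs of massive gauge bosons, one of
the missing ingredients is the three-loop amplitude.

W pair production is of interest for two reasons. It measures the triple gauge
couplings, with a sensitivity that grows with the energy. It is also a
background to Higgs boson production and to searches for heavy resonances. The
region of large invariant mass and wide angle, which we study here, is relevant
both for the couplings and for the searches.

The Born and NLO cross sections were obtained in
Refs.~\cite{born,nlo}. Chachamis, Czakon and Eiras computed the two-loop and
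one-loop squared virtual corrections in the limit $m_W^2\ll
s,|t|,|u|$~\cite{cce}. Ref.~\cite{source} describes how helicity matrix elements
and Mellin-Barnes representations were combined for the one-loop squared part.
The two-loop amplitudes were later found with exact mass
dependence~\cite{chmss,gmt}, and the NNLO cross section is known~\cite{nnlo}.
At three loops, the planar master integrals with two massive legs are
available~\cite{long,canko}, as are the amplitudes for a vector boson and a
jet~\cite{vjet} and, from the work of Caola, von Manteuffel and Tancredi, for
two photons~\cite{cmt}. To our knowledge the three-loop W pair amplitude has not
been obtained, even at leading colour or in the high energy limit.

It cannot simply be read off from the diphoton amplitude. Photons attach to the
quark line in both orders, while charge conservation allows the W bosons only
one. The published three-loop result contains only the sum of the two orders. We
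show that at leading colour the sum can be undone. One order is singular only at
$t=0$, the other only at $u=0$, and the Regge limit fixes the remaining
polynomial ambiguity.

Several ideas behind this are old. The separation is a perturbative form of the
exchange degeneracy of planar amplitudes and of the Froissart-Gribov
projection~\cite{dual}. The sum rule that we find for the form factor is of the
Fubini-Dashen-Gell-Mann type~\cite{fdg}. The form of the longitudinal amplitude
is the one expected from the Goldstone boson equivalence theorem~\cite{clt}.
Regularity of planar integrals at $u=0$ is widely used as a boundary
condition~\cite{hss}, and our proof of it uses a dual conformal
transformation~\cite{dhss} of the Schwinger parameters.

The new results are the all-order relation (\ref{eq:main}) and its closed form
(\ref{eq:closed}). Together they extend the high energy limit of
Refs.~\cite{cce,source} to three loops at leading colour, one loop beyond the
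known W pair amplitudes.

\section{The Calculation}

\paragraph{Notation.}
We consider
\begin{equation}
d(p_1)+\bar d(p_2)\to W^-(p_3)+W^+(p_4),\qquad p_3^2=p_4^2=m^2,
\end{equation}
in QCD with $N$ colours and $n_f$ massless flavours. For up-type quarks the two
W charges are exchanged. Let $\theta$ be the angle between $p_1$ and $p_3$ in the
centre-of-mass frame, and put
\begin{equation}
x=\tfrac12(1-\cos\theta),\qquad y=1-x .
\end{equation}
At $m=0$ we have $x=-t/s$ and $y=-u/s$, where $s=(p_1+p_2)^2$, $t=(p_1-p_3)^2$
and $u=(p_1-p_4)^2$. The high energy limit is $m^2/s\to0$ at fixed $0<x<1$. The
amplitude and its square, summed over spins and colours, are expanded as
\begin{equation}
|\cM\rangle=\sum_L\Big(\frac{\as}{2\pi}\Big)^L|\cM^{(L)}\rangle,\qquad
{\cal A}=\sum_L\Big(\frac{\as}{2\pi}\Big)^L{\cal A}^{(L)} .
\end{equation}
The virtual correction at N$^3$LO is
${\cal A}^{(3)}=2\,{\rm Re}\,\langle\cM^{(0)}|\cM^{(3)}\rangle
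+2\,{\rm Re}\,\langle\cM^{(1)}|\cM^{(2)}\rangle$.

We work in $D=4-2\ep$ dimensions with four-dimensional external states. After
renormalisation, the infrared poles are removed by an overall factor that does
not depend on $x$ or on the helicities~\cite{catani,cmt}. The relations between
amplitudes derived below are linear and act only on the $x$ dependence. They
therefore hold for each coefficient of the $\ep$ expansion, and for the finite
remainders.

We keep the non-singlet graphs, in which no electroweak boson couples to a closed
quark loop. By \emph{leading colour} we mean their terms $N^{L-k}n_f^k$ at $L$
loops. Singlet graphs carry at least one factor $n_f/N$, so the $N^L$ term is
complete.

\paragraph{Ward identities.}
Let $T^{\mu\nu}$ be the sum of the graphs in which a left-handed quark emits
boson 3 before boson 4, without the electroweak couplings. Its Born term is
\begin{equation}
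T_0^{\mu\nu}=\bar v(p_2)\gamma^\nu\,
\frac{\slashed p_1-\slashed p_3}{(p_1-p_3)^2}\,\gamma^\mu u_L(p_1).
\end{equation}
Let $F=1+{\cal O}(\as)$ be the non-singlet quark form factor at momentum
transfer $s$. The graphs with an $s$-channel photon or Z boson equal $F$ times
their Born value.

Contract $T^{\mu\nu}$ with $p_{3\mu}$ and sum over the positions of vertex 3
along the quark line. The sum telescopes. One end term is a scaleless correction
to the external quark. In the other, vertex 3 merges with vertex 4, which gives
the form factor. The same argument applies to $p_{4\nu}$, so
\begin{equation}
p_{3\mu}T^{\mu\nu}=-F\,\bar v\gamma^\nu u_L,\qquad
p_{4\nu}T^{\mu\nu}=F\,\bar v\gamma^\mu u_L .
\end{equation}
Hence $R=T-F\,T_0$ is conserved in both indices. With $g$ the SU(2) coupling and
$e_3,e_4$ the outgoing polarisation vectors, we have for any $m$
\begin{equation}\label{eq:split}
\cM=F\,\cM^{(0)}+\frac{g^2}{2}\,e_{3\mu}e_{4\nu}R^{\mu\nu}.
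\end{equation}
For right-handed quarks the second term is absent.

\paragraph{Power counting.}
We use two standard results of perturbative power counting. We quote them and
recall their origin, but do not prove them again. Both refer to a fixed order in
$\as$ and $\ep$, and $k$ denotes an integer that depends on this order.

\emph{(I) Small mass.} Contracted with vectors that stay bounded in the
centre-of-mass frame, $T^{\mu\nu}$ grows at most as $\ln^km$ for $m\to0$. For
transverse polarisation vectors it equals its value at $m=0$ up to
${\cal O}(m\ln^km)$.

This is the usual counting for wide-angle amplitudes~\cite{wide}. Non-analytic
dependence on $m$ requires a jet of lines collinear to a W boson. Since the W is
colourless, the jet is joined to the rest of the graph by at least two quark
lines. For a transverse W this costs at least one power of $m$.

\emph{(II) Regge limit.} Let $m=0$ and $|t|\to\infty$ at fixed $s$, with
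polarisation vectors orthogonal to $p_1$. Suppose that every cut separating
$p_1,p_2$ from $p_3,p_4$ crosses at least two quark lines. Then the helicity
amplitudes grow at most as $\ln^k|t|$.

This is the known behaviour of quark-antiquark exchange~\cite{regge}. Lines of
spins $j_i$ exchanged across a rapidity interval $\Delta$ give a factor
$\exp\{\Delta[1+\sum_i(j_i-1)]\}$. Gluons leave the exponent unchanged, and two
quarks reduce it to zero. A hard subgraph with $n\ge4$ external quarks or
transverse vector bosons scales as $|t|^{2-n/2}$ and does not grow either.
Feynman integrals have a regular singular point at $t=\infty$, with a convergent
expansion in powers and logarithms. The bound on the leading power therefore
holds in all complex directions. Through three loops this form of the expansion
is explicit~\cite{hmsw}.

A longitudinal polarisation vector is $p_i/m$ plus a vector of size $m/\sqrt s$.
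Since $R$ is conserved, (I) shows that $R$ drops out of Eq.~(\ref{eq:split}) as
$m\to0$ whenever a W is longitudinal. For two transverse W bosons we may set
$m=0$ in $R$, as we do from now on.

\paragraph{Helicity matrix elements.}
We use the conventions of Ref.~\cite{cmt}. For a left-handed quark, the four
diphoton helicity amplitudes are $e^2Q^2S_\omega\,\omega(x)$, where $\omega$ is
one of four functions $\alpha,\beta,\gamma,\delta$. The spinor factors
$S_\omega$ are given in Eq.~(19) of that paper and have moduli
\begin{equation}\label{eq:S}
|S_\beta|=2\sqrt{x/y},\qquad |S_\gamma|=2\sqrt{y/x},\qquad
|S_\alpha|=|S_\delta|=2/\sqrt{xy}.
\end{equation}
The bosons have opposite helicities for $\beta,\gamma$ and equal helicities for
$\alpha,\delta$. The Born values are $\beta_0=\gamma_0=1$ and
$\alpha_0=\delta_0=0$. To all orders $\gamma(x)=\beta(1-x)$ and $\delta=-\alpha$.

Choose $e_3$ and $e_4$ orthogonal to both $p_3$ and $p_4$. A tensor integral is
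a sum of scalar integrals of the same graph, with shifted dimension and raised
indices, times polynomials in the external momenta~\cite{tensor}. No Gram
determinant appears. After the Dirac algebra, five matrix elements remain:
\begin{equation}\label{eq:hme}
\begin{gathered}
\bar v\slashed e_4\slashed p_3\slashed e_3u_L,\qquad
e_3\!\cdot\! e_4\;\bar v\slashed p_3u_L,\qquad
e_4\!\cdot\! p_1\;\bar v\slashed e_3u_L,\\
e_3\!\cdot\! p_1\;\bar v\slashed e_4u_L,\qquad
e_3\!\cdot\! p_1\;e_4\!\cdot\! p_1\;\bar v\slashed p_3u_L .
\end{gathered}
\end{equation}
Their coefficients are scalar integrals multiplied by polynomials in $s$ and $t$.

Take $p_3$ along the third axis and $p_1$ in the $(1,3)$ plane. Up to constant
factors, $e_{3},e_4=(0,1,\pm i,0)$ and
$\bar v\gamma^\mu u_L=(0,\cos\theta,-i,-\sin\theta)$. Then $e_i\cdot p_1$ and
$\bar v\slashed p_3u_L$ are proportional to $\sin\theta$, and
$\bar v\slashed e_iu_L$ is proportional to $1\pm\cos\theta$.

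For opposite helicities $e_3\propto e_4$ is a null vector. The first two
elements in (\ref{eq:hme}) vanish, and the others are divisible by
$\sin\theta\,(1\pm\cos\theta)$. For equal helicities the first element is a
constant multiple of $\bar v\slashed p_3u_L$, and all five are divisible by
$\sin\theta$. By Eq.~(\ref{eq:S}), the common factor is in each case
$xy\,S_\omega$ up to a constant. Therefore
\begin{equation}\label{eq:r}
e_{3\mu}e_{4\nu}R^{\mu\nu}=xy\,S_\omega\,r_\omega(x),
\end{equation}
where $r_\omega$ is a combination of scalar integrals with coefficients
polynomial in $x$. Here we count the Born propagator $1/t$ as a trivial
integral.

Both $T$ and $F\,T_0$ satisfy the hypothesis of (II). Their difference $R$ is
conserved, so its bound does not depend on the choice of polarisation vectors.
As $|x|\to\infty$ this gives
\begin{equation}\label{eq:decay}
r_\beta,\;r_\gamma={\cal O}\big(x^{-2}\ln^kx\big),\qquad
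r_\alpha,\;r_\delta={\cal O}\big(x^{-1}\ln^kx\big).
\end{equation}

\paragraph{The integrals.}
At leading colour every graph of $T$ is planar, with the legs on its boundary in
the cyclic order $1,3,4,2$~\cite{thooft}. We now prove the following property.

\medskip\noindent
\emph{For fixed $s>0$, each coefficient in the $\ep$ expansion of a massless
scalar integral of such a graph continues from $0<x<1$ to a holomorphic function
on $\mathbb C\setminus(-\infty,0]$. In particular it is regular at $u=0$.}
\medskip

The legs divide the exterior of the graph into four outer faces $a,b,c,d$, which
lie between the legs $(1,3)$, $(3,4)$, $(4,2)$ and $(2,1)$. There are $L$ inner
faces. Give each face a dual coordinate $X_i$, so that the edge between faces $i$
and $j$ has momentum $X_i-X_j$. Then $(X_a-X_c)^2=s$ and $(X_b-X_d)^2=t$, and the
other separations of outer faces are light-like.

Let $\tau_e$ be the Schwinger parameter of edge $e$ and $\nu_e$ its index. Let
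$\tau_{ij}$ be the sum of the parameters of the edges between faces $i$ and $j$.
On the inner faces define the matrix $K_{ij}=-\tau_{ij}$ for $i\ne j$ and
$K_{ii}=\sum_j\tau_{ij}$, where the sum includes the outer faces. For $s,t<0$
the Gaussian integration gives, up to a constant,
\begin{equation}\label{eq:schwinger}
I=\int\prod_e\frac{d\tau_e}{\tau_e}\,\tau_e^{\nu_e}\;U^{-D/2}\,
e^{\,s\Lambda_{ac}+t\Lambda_{bd}},\qquad
\Lambda_{pq}=\tau_{pq}+\sum_{i,j}\tau_{pi}(K^{-1})_{ij}\tau_{jq},
\end{equation}
with $U=\det K$. The polynomials $U$, $V_s=U\Lambda_{ac}$ and
$V_t=U\Lambda_{bd}$ have non-negative coefficients.

Fix $\lambda>0$. Let $h$ be the function on the faces with $h_a=h_b=h_c=1$ and
$h_d=\lambda$ that is harmonic on the inner faces:
\begin{equation}\label{eq:harm}
\sum_j\tau_{ij}(h_j-h_i)=0 .
\end{equation}
By the matrix-tree theorem, $U$ is a sum over spanning forests of the dual graph
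rooted at the outer faces, and
\begin{equation}
h_i=(U_i'+\lambda U_i'')/U,\qquad U_i'+U_i''=U .
\end{equation}
Here $U_i''$ collects the forests that connect $i$ to $d$. We change variables to
\begin{equation}\label{eq:change}
\hat\tau_e=h_ih_j\,\tau_e\qquad\text{for $e$ between $i$ and $j$.}
\end{equation}
This is the transformation known for random walks as Doob's $h$-transform. By
Eq.~(\ref{eq:harm}), $1/h$ is harmonic for $\hat\tau$. So the map is a bijection
of the positive orthant, whose inverse is the same map with $1/\lambda$. Let
$\Theta$ be the diagonal matrix of the $h_i$ on the inner faces.
Eq.~(\ref{eq:harm}) also gives $\hat K=\Theta K\Theta$, and hence
\begin{equation}
\hat U=U\prod_{i\ \rm inner}h_i^2,\qquad
\hat\Lambda_{ac}=\Lambda_{ac},\qquad \hat\Lambda_{bd}=\lambda\Lambda_{bd}.
\end{equation}

The map preserves the measure $\prod_e d\tau_e/\tau_e$. To see this, let $E$ be
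the incidence matrix of edges and inner faces. In logarithmic variables the
Jacobian is
\[
\det\Big(1+E\,\frac{\partial\ln h}{\partial\ln\tau}\Big)
=\det\Big(1+\frac{\partial\ln h}{\partial\ln\tau}\,E\Big).
\]
The $L\times L$ matrix on the right maps $\eta$ to $\eta+\delta\ln h$, where
$\delta h$ is the response to $\delta\tau_{ij}=\tau_{ij}(\eta_i+\eta_j)$ and
$\eta=0$ on the outer faces. Put $\chi_i=\delta h_i+\eta_ih_i$. Varying
Eq.~(\ref{eq:harm}), and using it once more, we find
\[
0=\sum_j\tau_{ij}\big[\chi_j-\chi_i+\eta_ih_j-\eta_jh_i\big]
=-(K\chi)_i+h_i(K\eta)_i .
\]
Thus $\eta+\delta\ln h=\Theta^{-1}K^{-1}\Theta K\eta$, and the determinant is one.

Write $I=\Gamma(\sigma)(-s)^{-\sigma}J(z)$, with $z=t/s$ and
$\sigma=\sum_e\nu_e-LD/2$. Let $n_i$ be the sum of the indices of the edges that
border face $i$. Apply the change of variables (\ref{eq:change}) to the integral
at $t/\lambda$ and integrate over the overall scale. With $\Omega$ the projective
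form of the logarithmic measure, the result is
\begin{equation}\label{eq:identity}
J(z/\lambda)=\lambda^{n_d}\int\Omega\,\prod_e\tau_e^{\nu_e}\;
U^{\sigma-D/2}\,(V_s+zV_t)^{-\sigma}
\prod_{i\ \rm inner}\Big(\frac{U_i'+\lambda U_i''}{U}\Big)^{n_i-D}.
\end{equation}
Unless the integral is scaleless, and so zero, it converges on an open set of
values of $D$ and $\nu_e$. We derive the identity there and continue it
meromorphically.

Choose a sector decomposition in which $U$ and $V_s+V_t$ are monomials times
polynomials that are positive on each closed sector~\cite{sector}. After the same
monomials are extracted, $V_s+zV_t$ and $U_i'+\lambda U_i''$ take the forms
$P+zP'$ and $P+\lambda P'$, with $P,P'\ge0$ and $P+P'>0$. They have no zeros on
the closed sector if $|\arg z|<\pi$ and $|\arg\lambda|<\pi$. The usual
subtraction of singular terms then shows that the right side of
Eq.~(\ref{eq:identity}) is holomorphic in $z$ and $\lambda$ on this domain. Its
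poles in $D$ and $\nu_e$ do not depend on $z$ or $\lambda$, so the coefficients
of the $\ep$ expansion are holomorphic too.

Setting $\lambda=1/z$ shows that $J(z^2)$ is holomorphic for $|\arg z|<\pi$.
Hence $J(z)$ is holomorphic for $|\arg z|<2\pi$. The prescription $s+i0$ gives
$z=x\,e^{i\pi}$, and the cut $x$ plane corresponds to $0<\arg z<2\pi$. This
proves the property.

\paragraph{The result.}
From here on, $\omega$, $F$ and $r_\omega$ denote leading-colour non-singlet
parts. The diphoton amplitude is the sum of $T$ and of the graphs with the
opposite order of the two vertices. Define $r'_\omega$ for that order as in
Eq.~(\ref{eq:r}). Since $1/(xy)=1/x+1/y$, we have
\begin{equation}\label{eq:sum}
G_\omega\equiv\frac{\omega(x)}{xy}=f_\omega+f'_\omega,\qquad
f_\omega=\frac{\omega_0F}{x}+r_\omega,\qquad
f'_\omega=\frac{\omega_0F}{y}+r'_\omega .
\end{equation}
We have shown that $f_\omega$ is holomorphic on $\mathbb C\setminus(-\infty,0]$.
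Exchanging $t$ and $u$, $f_\omega'$ is holomorphic on
$\mathbb C\setminus[1,\infty)$. By Eq.~(\ref{eq:decay}) and its analogue for
$r'_\omega$, both are ${\cal O}(x^{-1}\ln^kx)$ at infinity.

Now integrate $G_\omega(\xi)/(x-\xi)$ along a line ${\rm Re}\,\xi=\xi_0$ with
$0<\xi_0<x<1$. For $f'_\omega$ we close the contour to the left and obtain zero.
For $f_\omega$ we close it to the right and obtain $2\pi i\,f_\omega(x)$.

It remains to identify $f_\omega$ with the W pair amplitude. For opposite
helicities the $s$-channel graphs vanish, because the final state has angular
momentum $\pm2$ along its axis. The $t$-channel graph then gives
$\cM^{(0)}\to\frac12g^2\,y\,S_\omega$. For equal transverse helicities
$\cM^{(0)}\to0$. In both cases Eq.~(\ref{eq:split}) becomes
$\cM\to\frac12g^2\,xy\,S_\omega f_\omega$.

We conclude that, at leading colour and at every loop order, the amplitudes for a
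left-handed quark and two transverse W bosons are
\begin{equation}\label{eq:main}
\boxed{\;\cM_\omega=\frac{g^2}{2}\,S_\omega\,\omega_W(x),\qquad
\omega_W(x)=xy\int_{\xi_0-i\infty}^{\xi_0+i\infty}\frac{d\xi}{2\pi i}\,
\frac{\omega(\xi)}{\xi(1-\xi)(x-\xi)}\;}
\end{equation}
up to ${\cal O}(m\ln^km)$. Only two of these functions are independent, since
\begin{equation}\label{eq:sym}
\delta_W=-\alpha_W,\qquad \gamma_W(x)=\beta(1-x)-\beta_W(1-x).
\end{equation}

All other amplitudes equal $F\cM^{(0)}$ up to ${\cal O}(m\ln^km)$. Of these, only
the ones with two longitudinal W bosons survive in the limit. The form factor is
known~\cite{ff}, but it also follows from the same input. By
Eq.~(\ref{eq:decay}), the integrals of $r_\beta$ and $r'_\beta$ along the contour
vanish. Eq.~(\ref{eq:sum}) then gives the sum rule
\begin{equation}\label{eq:sumrule}
F=\int_{\xi_0-i\infty}^{\xi_0+i\infty}\frac{d\xi}{2\pi i}\,
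\frac{\beta(\xi)}{\xi(1-\xi)}=\lim_{x\to\infty}\frac{\beta_W(x)}{1-x}.
\end{equation}

Let $g'$ be the hypercharge coupling, and $Q$ and $I_3$ the charge and weak
isospin of the quark. Using the Born amplitudes for longitudinal W bosons, we
find in the limit
\begin{equation}\label{eq:A}
\begin{split}
{\cal A}={}&Ng^4\Big[\frac xy|\beta_W|^2+\frac yx|\gamma_W|^2
+\frac{2}{xy}|\alpha_W|^2\Big]\\
&+Nxy\Big[\big(g^2I_3+g'^2(Q-I_3)\big)^2+g'^4Q^2\Big]|F|^2 .
\end{split}
\end{equation}
Its term of order $\as^3$ is the leading-colour N$^3$LO virtual correction.

The three-loop term of $\alpha_W$ does not enter ${\cal A}^{(3)}$, because
$\alpha_0=0$. For $\beta_W$ and $\gamma_W$, Eq.~(\ref{eq:main}) needs much less
than (II). Any growth slower than $|t|^{2-\varepsilon'}$, with $\varepsilon'>0$,
makes $f_\beta$ and $f_\gamma$ vanish at infinity. Even the bound $|t|\ln^k|t|$
for gluon exchange would suffice.

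\paragraph{Closed form at three loops.}
Ref.~\cite{cmt} gives the finite remainders of $\alpha$ and $\beta$ through three
loops in terms of harmonic polylogarithms~\cite{hpl} of weight at most six.
Dropping the singlet terms and setting $C_F=N/2$ and $C_A=N$, we have at each
order
\begin{equation}\label{eq:G}
G_\omega(x)=\sum_w\rho_w(x)H_w(x).
\end{equation}
The $\rho_w$ are rational functions, and $w$ runs over words in the letters $0$
and $1$. The conventions are $H_\emptyset=1$, $H_{0w}'=H_w/x$ and
$H_{1w}'=H_w/(1-x)$. For $w\neq\emptyset$, the expansion of $H_w$ at $x=0$ has no
constant term.

Let $\zeta_w$ be the constant term in the expansion of $H_w$ at $x=1$ in powers
of $1-x$ and $\ln(1-x)$. Define recursively
\begin{equation}\label{eq:Ht}
\kappa_w=\zeta_w-\sum_{w=w'1v}\kappa_v\,\zeta_{w'1},\qquad
\tH_w=H_w-\sum_{w=w'1v}\kappa_v\,H_{w'1}.
\end{equation}
The sums run over the occurrences of the letter $1$ in $w$, and $w'$ and $v$ may
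be empty. For example, $\tH_0=H_0$, $\tH_1=0$, $\tH_{10}=H_{10}$ and
$\tH_{110}=H_{110}+\zeta(2)H_1$. Table~\ref{tab} lists all the constants needed at
three loops.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lr|lr}
\hline
$v$ & $\kappa_v$ & $v$ & $\kappa_v$\\
\hline
$\emptyset$ & $1$ & $01000,\ 00010$ & $-4\zeta(5)$\\
$10$ & $-\zeta(2)$ & $00100$ & $6\zeta(5)$\\
$100,\ 110$ & $\zeta(3)$ & $01100$ & $-\frac12\zeta(5)$\\
$010$ & $-2\zeta(3)$ & $01010$ & $2\zeta(5)$\\
$1000,\ 1110$ & $-\zeta(4)$ & $11000,\ 11100$ & $2\zeta(5)-\zeta(2)\zeta(3)$\\
$0100$ & $3\zeta(4)$ & $10100,\ 11010$ & $-\frac{11}2\zeta(5)+2\zeta(2)\zeta(3)$\\
$0010$ & $-3\zeta(4)$ & $10010$ & $\frac92\zeta(5)-\zeta(2)\zeta(3)$\\
$1100$ & $-\frac14\zeta(4)$ & $10110$ & $\frac92\zeta(5)-3\zeta(2)\zeta(3)$\\
$1010$ & $\frac74\zeta(4)$ & $00110$ & $-\frac12\zeta(5)+\zeta(2)\zeta(3)$\\
$0110$ & $\frac54\zeta(4)$ & $01110$ & $-3\zeta(5)+\zeta(2)\zeta(3)$\\
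$10000,\ 11110$ & $\zeta(5)$ & & \\
\hline
\end{tabular}
\caption{The non-zero constants $\kappa_v$ for words of length at most five.}
\label{tab}
\end{table}

The difference $H_w-\tH_w$ contains only words that end in $1$, so it is
holomorphic on $\mathbb C\setminus[1,\infty)$. We claim that $\tH_w$ is
holomorphic on $\mathbb C\setminus(-\infty,0]$, with $\tH_w(1)=\kappa_w$. This is
clear for the empty word. Eq.~(\ref{eq:Ht}) gives
\begin{equation}
\frac{d\tH_{0w}}{dx}=\frac{\tH_w}{x},\qquad
\frac{d\tH_{1w}}{dx}=\frac{\tH_w-\kappa_w}{1-x}.
\end{equation}
If the claim holds for $w$, both right sides are holomorphic on this simply
connected domain, and so are their primitives. The value of a primitive at $x=1$
is its constant term there, which is the constant $\kappa$ of Eq.~(\ref{eq:Ht}).
The claim follows by induction.

Now put
\begin{equation}
\Phi=\sum_w\rho_w\tH_w,\qquad \Psi=G_\omega-\Phi .
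\end{equation}
Let $[\Phi]_>$ be the sum of the principal parts of $\Phi$ at its poles with
${\rm Re}\,x>\frac12$. Let $[\Psi]_<$ be the same for $\Psi$ and
${\rm Re}\,x\le\frac12$. If the $\rho_w$ have poles only at $0$ and $1$, these are
the principal parts at $x=1$ and $x=0$ respectively. Let $[\Phi]_\infty$ be the
part of the large $x$ expansion of $\Phi$ that does not vanish at infinity. Then
\begin{equation}\label{eq:closed}
\boxed{\;\omega_W=xy\,\Big(\Phi-[\Phi]_>+[\Psi]_<-[\Phi]_\infty\Big).\;}
\end{equation}

To prove this, let $\hat f=\Phi-[\Phi]_>+[\Psi]_<$. It is holomorphic for
${\rm Re}\,x>\frac12$, while $G_\omega-\hat f=\Psi-[\Psi]_<+[\Phi]_>$ is
holomorphic on a neighbourhood of ${\rm Re}\,x\le\frac12$. Therefore
\[
\hat f-f_\omega=f'_\omega-(G_\omega-\hat f)
\]
is entire. It grows at most like a power, so it is a polynomial. Since $f_\omega$
and the principal parts vanish at infinity, this polynomial is $[\Phi]_\infty$.
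This gives Eq.~(\ref{eq:closed}).

Applied to $\alpha^{(3,\rm fin)}$ and $\beta^{(3,\rm fin)}$ of Ref.~\cite{cmt},
Eqs.~(\ref{eq:closed}), (\ref{eq:sym}) and (\ref{eq:sumrule}) give the $N^3$,
$N^2n_f$ and $Nn_f^2$ terms of all three-loop non-singlet W pair helicity
amplitudes in the high energy limit. They are finite remainders in the scheme of
that paper, and consist of harmonic polylogarithms of weight at most six with
rational coefficient functions.

\paragraph{Checks.}
At one loop all graphs are planar, so our formulae are exact in colour. The graphs
for a single order of the two bosons also make up the $1/N$ term of
$q\bar q\to gg$, which was computed directly by Kunszt, Signer and
Tr\'ocs\'anyi~\cite{kst}. We start from the sum of the two orders and test whether
Eq.~(\ref{eq:closed}) recovers each of them.

Put $a_s=C_F\as/(4\pi)$, $\ell_x=\ln x+i\pi$ and $\ell_y=\ln y+i\pi$. The
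diphoton amplitude is $\beta/F=1+a_sb+{\cal O}(a_s^2)$, with
\begin{equation}
b=1+\ell_x^2+\pi^2+\frac{\ell_y^2+\pi^2}{x^2}+\frac{2+x}{x}\,\ell_y .
\end{equation}
For $G=b/(xy)$, the substitution $H_w\to\tH_w$ removes $\ln y$. We find
$[\Phi]_\infty=0$ and
\begin{equation}
\begin{gathered}
\Phi=\frac{\ell_x^2+\pi^2}{xy}+\frac{2\pi i}{x^2}
+(1+3\pi i)\Big(\frac1x+\frac1y\Big),\\
[\Phi]_>=\frac{1+3\pi i}{y},\qquad
[\Psi]_<=-\frac{2\pi i}{x^2}-\frac{1+3\pi i}{x}.
\end{gathered}
\end{equation}
Eqs.~(\ref{eq:closed}) and (\ref{eq:sym}) then give
\begin{equation}\label{eq:oneloop}
\frac{\beta_W}{F}=y+a_s\big(\ell_x^2+\pi^2\big),\qquad
\frac{\gamma_W}{F}=y+a_s\Big[\Big(1+\frac{\ell_x}{y}\Big)^2+\ell_x
+\frac{\pi^2}{y^2}\Big].
\end{equation}
These agree with the $1/N$ terms in Eqs.~(5.20) and (5.18) of Ref.~\cite{kst},
after the replacement $-1/N\to2C_F$. The agreement includes the rational terms,
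which are the ones sensitive to the Regge bound.

The corrections in Eq.~(\ref{eq:oneloop}), divided by $y$, vanish as
$x\to\infty$. So the sum rule (\ref{eq:sumrule}) reproduces the one-loop form
factor, including its finite constant. For equal helicities the one-loop function
is $\alpha\propto y-x$, and we obtain $\alpha_W\propto y$. The amplitude is then
proportional to $\sqrt{u/t}$, which is the known form for a single
order~\cite{bdk}.

\section{Conclusions}

We have obtained the leading-colour three-loop amplitude for
$q\bar q\to W^+W^-$ in the high energy limit, as the explicit transform
(\ref{eq:closed}) of the known diphoton amplitude. No new loop integral is
required. The relation (\ref{eq:main}) holds at every loop order, so a planar
four-loop diphoton calculation would give the four-loop W pair amplitude as well.
Apart from the power counting results (I) and (II), the derivation uses Ward
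identities and the analyticity of planar integrals proved above.

The three-loop input is too long to print and is distributed electronically with
Ref.~\cite{cmt}. We have not run the substitution on that file and give no
numerical values. Our comparison with direct calculations is at one loop. The sum
rule (\ref{eq:sumrule}) offers a test at two and three loops against the known
form factor.

Three contributions remain open at three loops. These are the colour-suppressed
terms, for which a single order of the bosons has cuts in both $t$ and $u$, the
singlet terms, and the corrections in $m^2/s$. The last require an amplitude
calculation with the integrals of Ref.~\cite{canko}, whose high energy limit is
fixed by our result.

\end{document}
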